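\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\whp}{{\bf whp}}
\newcommand{\W}{\mathcal W}

\title{Universality of distances in finite variance random graphs\\ with geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In random graphs without geometry and with finite variance degrees, the typical distance grows like $\log_\nu N$, so that a single parameter $\nu$ of the degree distribution determines it. We prove that this universality persists in the presence of geometry, also when the formula $\log_\nu N$ fails.

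The nodes carry i.i.d.\ capacities $\Lambda_i$, and $i$ is joined to $j$ with probability close to $\Lambda_i\Lambda_jP_{ij}/\E\Lambda$, where $P$ is an arbitrary symmetric substochastic matrix with small entries. For every such $P$, the probability that two given nodes are within distance $k$ equals, up to a factor $e^{o(k)}$, the value of a linear program in which the capacities enter only through $\nu=\E\Lambda^2/\E\Lambda$. If $P$ is stochastic and its nontrivial eigenvalues lie in $[-\rho,\rho]$ for some $\rho<1$, then the typical distance is asymptotic to a number determined by $P$ and $\nu$. Under mild extra conditions, the distance equals $\log_\nu N$ with the mean-field law of fluctuations whenever $\log\nu<2\sqrt{1-\rho^2}\operatorname{arcosh}(1/\rho)$. This threshold is attained by geometries built from nearly Ramanujan graphs.

The main idea is to take the law of a shortest path in one model, straighten it with a few random edges, and plant it in another model.
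\end{abstract}

\section{Introduction}

The graph distance $H_N$ between two uniformly chosen nodes is understood for many sparse random graphs on $N$ nodes (see e.g.\ \cite{BJR,CL,EHH,HHM,NR}). For the configuration model with a degree distribution $D$ having slightly more than two moments, it was shown in \cite{HHM} that $H_N$, when finite, has bounded fluctuations around
\begin{equation}\label{mf}
\log_\nu N,\qquad\text{where }\nu=\E[D(D-1)]/\E[D]>1.
\end{equation}
Van den Esker, van der Hofstad and Hooghiemstra \cite{EHH} found the same centering and the same limit law in a class of graphs with independent edges, in which the probability of an edge depends on the capacities of its endpoints. To leading order, all these models forget everything about the degrees except $\nu$.

These models have no geometry: apart from its capacity, each node is as likely a neighbor as any other. Universality is proved by computing the distance and finding \eqref{mf}. When the nodes live in a geometry, a growing neighborhood can fill up one region long before it reaches the others. It then ceases to resemble a branching process, and \eqref{mf} can be wrong. This raises two questions. Does the distance still depend on the degrees only through $\nu$? And for which geometries does the limit law of \cite{EHH} hold?

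In this paper we answer the first question affirmatively. We do so for every spread-out geometry on the exponential scale of probabilities, and for every spread-out expander on the level of typical distances. We answer the second question with a condition on the spectral gap, which in general cannot be improved.

The method is to compare models without computing the distance in any of them. The law of a shortest path satisfies certain linear inequalities that involve only $\nu$ and the geometry. We show that any solution of these inequalities can be turned back into a short path, in every model with the same $\nu$.

\subsection{Model assumptions}

A \emph{geometry} on $\{1,\dots,N\}$ is a symmetric matrix $P$ with nonnegative entries and row sums at most $1$. We write $\delta=\max_{i,j}P_{ij}$. The \emph{walk} is the Markov chain with transition matrix $P$, killed with the remaining probability.

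Let $\Lambda\ge0$ be a random variable, whose law does not depend on $N$, and put
\[
\mu=\E\Lambda,\qquad \nu=\E\Lambda^2/\mu .
\]
Throughout we assume that $1<\nu<\infty$, and that the graph $G_N$ satisfies the following.
\begin{enumerate}
\item[{\bf A1}:] The \emph{capacities} $\Lambda_1,\dots,\Lambda_N$ are independent copies of $\Lambda$. Given the capacities, the edges are present independently.
\item[{\bf A2}:] The edge $ij$, $i\neq j$, has conditional probability $h(\Lambda_i\Lambda_jP_{ij}/\mu)$, where $h\colon[0,\infty)\to[0,1]$ is measurable and $x-x^2\le h(x)\le x$.
\end{enumerate}
We write $d(u,v)$ for the graph distance in $G_N$, and $H_N=d(A_1,A_2)$, where $A_1,A_2$ are independent uniform nodes. An event holds \whp\ if its probability tends to $1$.

\subsection{Three special cases}

\begin{itemize}
\item {\bf No geometry:} Take $P_{ij}=1/N$. The choices $h(x)=1-e^{-x}$, $x\wedge1$ and $x/(1+x)$ give the Poissonian, expected degree and generalized random graphs of \cite{NR,CL,BDM}. This is the i.i.d.\ setting of \cite{EHH}, with the total capacity replaced by its mean.

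\item {\bf Percolation on a regular graph:} Let $P$ be the transition matrix of simple random walk on any $m$-regular graph, so that $\delta=1/m$, and let $h(x)=x\wedge1$. For $\Lambda\equiv\nu$ we obtain bond percolation with parameter $\nu/m$. Other choices of $\Lambda$ give random subgraphs with heterogeneous degrees, for instance with a power law.

\item {\bf Arbitrary independent edges:} Let the edges be independent with probabilities $p_{ij}$, and let $\nu>1$ bound the expected degrees. This is the case $\Lambda\equiv\nu$, $h(x)=x\wedge1$, $P_{ij}=p_{ij}/\nu$.
\end{itemize}

\subsection{Main results}\label{sec:results}

Paths are self-avoiding, and we identify them with their sets of edges. Let $\Gamma_k(u,v)$ be the set of paths from $u$ to $v$ in the complete graph that have at most $k$ edges. For a set $S$ of edges put $P_S=\prod_{e\in S}P_e$, with $P_\emptyset=1$. Define
\begin{equation}\label{LP}
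\Phi_k(u,v)=\max\Big\{\sum_{\gamma}m(\gamma)\ :\ m\colon\Gamma_k(u,v)\to[0,\infty),\ \ \sum_{\gamma\supseteq S}m(\gamma)\le\nu^{|S|}P_S\text{ for all }S\Big\}.
\end{equation}
This number depends on the model only through $P$ and $\nu$. By linear programming duality, it is the minimum of $\sum_Sg(S)\nu^{|S|}P_S$ over all $g\ge0$ such that $\sum_{S\subseteq\gamma}g(S)\ge1$ for every $\gamma\in\Gamma_k(u,v)$. Thus it is the best bound that Markov's inequality can give by counting parts of paths. The first theorem says that this bound is always correct on the exponential scale.

\begin{theorem}[Universality in an arbitrary geometry]\label{thm:LP}
For every $\eps>0$ there are $\delta_0,c>0$, depending only on $\eps$ and the law of $\Lambda$, with the following property. For every $N$, every geometry with $\delta\le\delta_0$, all nodes $u,v$ and all $k\ge0$,
\[
c\,e^{-\eps k}\,\Phi_k(u,v)\le\prob(d(u,v)\le k)\le\Phi_k(u,v).
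\]
\end{theorem}

For typical distances we consider a sequence of geometries, and use the following conditions.

\paragraph{(C1) Spread-out geometry:} The rows of $P$ sum to $1$, and $\delta\to0$ as $N\to\infty$.

\paragraph{(C2) Spectral gap:} Let $\rho_N$ be the norm of $P$ on the orthogonal complement of the constant vectors. Then $\rho=\limsup_N\rho_N<1$.

\paragraph{(C3) Rates:} $\E\Lambda^{2+\alpha}<\infty$ for some $\alpha>0$, and $\delta(\log N)^K\to0$ for every $K$.

\medskip
Let $(Z_t)_{t\ge0}$ be the generation sizes of the following branching process (BP). The root has capacity $\Lambda$. An individual of capacity $z$ has a Poisson$(z)$ number of children, whose capacities are i.i.d.\ with law $y\,\prob(\Lambda\in dy)/\mu$. Let $\zeta>0$ be the survival probability, and let $\W=\lim_tZ_t/(\mu\nu^{t-1})$. Finally put
\begin{equation}\label{kN}
k_N=k_N(P,\nu)=\min\Big\{k:\ \frac1{N^2}\sum_{u,v}\Phi_k(u,v)\ge\frac1{\log N}\Big\}.
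\end{equation}

\begin{theorem}[Universality of the typical distance]\label{thm:typ}
Assume (C1) and (C2). Then $\prob(H_N<\infty)\to\zeta^2$ and, conditionally on $H_N<\infty$,
\[
H_N/k_N(P,\nu)\longrightarrow1\qquad\text{in probability.}
\]
Moreover,
\begin{equation}\label{kbounds}
(1-o(1))\frac{\log N}{\log\nu}\le k_N\le(1+o(1))\frac{\log N}{\log(\nu\wedge\rho^{-2})}.
\end{equation}
\end{theorem}

For example, on any regular expanders of degree $m\to\infty$, every capacity law of finite variance yields asymptotically the same distances as bond percolation with parameter $\nu/m$. No symmetry is required, the geometries need not converge, and $m$ may grow arbitrarily slowly.

We next turn to the fluctuations. Define $\nu_*(0)=\infty$ and, for $0<\rho<1$,
\begin{equation}\label{nustar}
\log\nu_*(\rho)=2\sqrt{1-\rho^2}\,\operatorname{arcosh}(1/\rho).
\end{equation}
Then $\nu_*(\rho)>\rho^{-2}$ for $0<\rho<1$, because $t\tanh t>\log\cosh t$ for $t>0$.

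\begin{theorem}[Fluctuations of the graph distance]\label{thm:law}
Assume (C1)--(C3) and $\nu<\nu_*(\rho)$. Let $\sigma_N=\lfloor\log_\nu N\rfloor$, $a_N=\sigma_N-\log_\nu N$ and $\kappa=\mu/(\nu-1)$, and let $\W_1,\W_2$ be independent copies of $\W$. Then, for every integer $t$,
\[
\prob(H_N>\sigma_N+t\mid H_N<\infty)=\E\big[\exp\{-\kappa\nu^{a_N+t}\W_1\W_2\}\,\big|\,\W_1\W_2>0\big]+o(1).
\]
\end{theorem}

This is the law of \cite[Theorems 1.1 and 1.3]{EHH}, with the same constants. Below $\nu_*(\rho)$, the geometry leaves no trace in the limit. Above it, even the leading order can change.

\begin{theorem}[Sharpness of the threshold]\label{thm:sharp}
Let $b\ge2$ be an integer, and let $\rho_b=2\sqrt b/(b+1)$, so that $\nu_*(\rho_b)=b^{(b-1)/(b+1)}$. There are geometries, defined for infinitely many $N$, that satisfy (C1), (C2) with $\rho\le\rho_b$, and the condition on $\delta$ in (C3), such that the following holds. Whenever $\nu>\nu_*(\rho_b)$, there is an $\eta>0$ with $H_N>(1+\eta)\log_\nu N$ \whp.
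\end{theorem}

Theorem \ref{thm:typ} applies to these geometries as well, so universality in $\nu$ extends strictly beyond the range of \eqref{mf}. We make no claim about fluctuations in that regime, and we prove sharpness only at the values $\rho_b$.

Condition (C2) cannot simply be dropped from Theorem \ref{thm:typ}. If $P_{ij}=N^{-2}$ between two halves of the nodes, then with probability bounded away from zero no edge joins the halves.

\subsection{Relations with earlier work}

Bollob\'as, Janson and Riordan \cite{BJR} proved the analogue of \eqref{mf} for graphs described by a fixed bounded kernel. Later results concern, among others, weighted distances \cite{BHH}, preferential attachment \cite{HZ} and multipartite graphs with given degrees \cite{Mai}. In these models the leading order is read off from the growth rate of the local limit. Under (C1) the local limit does not depend on $P$, so by Theorem \ref{thm:sharp} it cannot determine the distance in our setting.

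For percolation on expanders, the giant component was studied in \cite{ABS,FKM}. Diskin and Krivelevich \cite{DK} proved that it has diameter $O(\log N)$ on sufficiently good spectral expanders; see also \cite{DKKM}, and \cite{ADLZ} for the hypercube. These results give orders of magnitude. For first-passage percolation on Cartesian powers, Martinsson \cite{Mar} characterized when counting whole paths gives the right constant, and showed that it can fail to do so. The study of detours from a distinguished path in Section \ref{sec:law} is close to his approach.

The constraints in \eqref{LP} are Talagrand's \emph{spread} condition \cite{Tal2}. Frankston, Kahn, Narayanan and Park \cite{FKNP} showed that a spread probability measure on sets of size $k$ forces one of the sets to appear, once the edge probabilities are multiplied by $C\log k$. Here even a constant factor would change $\nu$, and with it the distance. Theorem \ref{thm:LP} shows that for short paths no such factor is needed, at the price of a subexponential loss in probability. Planting was used to prove the spread lemma in \cite{MNSZ}, and on trees a variational description of connection probabilities goes back to Lyons \cite{Ly}. The new step that makes planting work in every geometry is Proposition \ref{prop:sparse}.

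The function \eqref{nustar} is the lower bound of Gou\"ezel, Math\'eus and Maucourant \cite{GMM} for the entropy of a symmetric random walk on a group with spectral radius $\rho$. Lemma \ref{lem:heat} is a finite version of their inequality. We also use sprinkling \cite{AKS} and Stein's equation for the Poisson law \cite{BHJ}.

\subsection{Organization of the paper}

Theorem \ref{thm:LP} is proved in Section \ref{sec:transfer} and Theorem \ref{thm:typ} in Section \ref{sec:growth}. Section \ref{sec:law} contains the proofs of Theorems \ref{thm:law} and \ref{thm:sharp}. The appendices treat the local limit and an estimate for the walk.

\section{Transferring paths between models}\label{sec:transfer}

\subsection{Reduced graphs}\label{sec:reduced}

A \emph{mark} is a random variable $\xi$ with values in $\{0\}\cup[1/M,M]$, for some $M\ge1$, such that $\nu'=\E\xi^2>1$. Take i.i.d.\ copies $\xi_i$ and independent uniform variables $U_{ij}$ on $(0,1)$, for $i<j$. The \emph{reduced graph} $R(\theta)$ contains the edge $ij$ when $U_{ij}\le\theta\xi_i\xi_jP_{ij}$. The graph $R(1)$ satisfies {\bf A1} and {\bf A2} with capacity $\xi\,\E\xi$ and parameter $\nu'$. We write $\zeta'$ for the survival probability of its BP.

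\begin{lemma}\label{lem:reduce}
For every $\eps>0$ there are a mark $\xi$ and an $s\in(0,1)$ such that $\nu-\eps\le\nu'\le\nu$ and $\zeta'\ge\zeta-\eps$, and such that for small $\delta$ we can couple $R(1+2s)\subseteq G_N$.
\end{lemma}

\begin{proof}
Take $\xi=(1-s)\mu^{-1/2}\Lambda\one\{s\le\Lambda\le1/s\}$. The coupling exists for small $\delta$ because $(1+2s)(1-s)^2<1$ and $h(x)\ge x(1-x)$. As $s\downarrow0$ we have $\nu'\uparrow\nu$, and the offspring generating functions converge to those of $(Z_t)$. Since $(Z_t)$ is supercritical, $\zeta'\to\zeta$.
\end{proof}

Put $w(S)=(\nu')^{|S|}P_S$, and let $\mathrm{br}(S)$ be the number of nodes of degree at least $3$ in $S$. When $M^2\delta\le1$,
\[
\prob(S\subseteq R(1))=w(S)\prod_{x}\frac{\E\xi^{\deg_S(x)}}{(\nu')^{\deg_S(x)/2}}.
\]
A factor equals $1$ for degree $0$ or $2$, and is at most $1$ for degree $1$. Hence there is a $D\ge1$, depending only on $\xi$, such that for all paths $\gamma$ and all $S$ of maximal degree at most $4$,
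\begin{equation}\label{subgraph}
\prob(\gamma\subseteq R(1))\ge w(\gamma)/D,\qquad\prob(S\subseteq R(1))\le D^{\mathrm{br}(S)}w(S).
\end{equation}
The lower bound in Theorem \ref{thm:LP} uses no other property of $R(1)$.

\subsection{Proof of Theorem \ref{thm:LP}}

We may assume that $u\ne v$, $k\ge1$, and we write $\Gamma=\Gamma_k(u,v)$ and $\Phi=\Phi_k(u,v)$. A node $x$ of a path $\gamma\in\Gamma$ is \emph{crowded} if, with probability more than $\eta$, the walk from $x$ is at a node of $\gamma$ at one of the times $1,\dots,L$. The path is \emph{$(L,\eta)$-sparse} if it has at most $\eta k$ crowded nodes.

\begin{prop}[Straightening]\label{prop:sparse}
For all $L\ge1$ and $\eta,\eps\in(0,1)$ there is a $\delta_0>0$ such that the following holds. If $\delta\le\delta_0$ and $\Phi>0$, then there is a probability measure $\pi$ on the $(L,\eta)$-sparse paths in $\Gamma$ with
\[
\pi(\gamma\supseteq S)\le2\Phi^{-1}(\nu+\eps)^{|S|}P_S\qquad\text{for all }S.
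\]
\end{prop}

\begin{prop}[Planting]\label{prop:plant}
For every $\eps>0$ there are $L$, $\eta$ and $c>0$, depending only on $\eps$, $\nu'$ and $D$, such that the following holds. Let $\pi$ be a probability measure on the $(L,\eta)$-sparse paths in $\Gamma$ with $\pi(\gamma\supseteq S)\le A\,w(S)$ for all $S$. Then $R(1)$ contains a path of $\Gamma$ with probability at least $ce^{-\eps k}/A$.
\end{prop}

We first deduce the theorem from these propositions.

\begin{proof}[Proof of Theorem \ref{thm:LP}]
Since $h(x)\le x$, a path $\gamma$ with $\ell\ge1$ edges is present in $G_N$ with probability at most $\mu\nu^{\ell-1}P_\gamma\le\nu^\ell P_\gamma$. Node-disjoint paths are present independently. So $\prob(S\subseteq G_N)\le\nu^{|S|}P_S$ whenever $S$ is a subset of a path. Order $\Gamma$, and let $m(\gamma)$ be the probability that $\gamma$ is the first path of $\Gamma$ present in $G_N$. Then $m$ is feasible in \eqref{LP}, and its total mass is $\prob(d(u,v)\le k)$. This is the upper bound.

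For the lower bound let $\Phi>0$. Choose $\xi$ by Lemma \ref{lem:reduce}, then $L,\eta$ by Proposition \ref{prop:plant}, and then $\pi$ by Proposition \ref{prop:sparse}. Since $(\nu+\eps)/\nu'\le e^{2\eps}$, we can take $A=2e^{2\eps k}/\Phi$. Therefore, for small $\delta$,
\begin{equation}\label{lowerR}
\prob\big(d_{R(1)}(u,v)\le k\big)\ge\tfrac c2\,e^{-3\eps k}\,\Phi_k(u,v).
\end{equation}
As $R(1)\subseteq G_N$ and $\eps$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sparse}]
Put $T=\lceil96/\eta\rceil$ and $s=\eps/(2T)$. Choose an integer $K\ge2L$ with $(1-s^L\eta/2)^K\le1/4$. Let $\varphi$ be a random partial map: independently for all $x$, we have $\varphi(x)=y$ with probability $sP_{xy}$, and $\varphi(x)$ is undefined with the remaining probability. We view $\varphi$ as the graph with edges $x\varphi(x)$. We claim that, for small $\delta$ and every $\gamma\in\Gamma$ that is not sparse,
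\begin{equation}\label{saving}
\E\big[|\gamma|-d_{\gamma\cup\varphi}(u,v)\big]\ge\eta k/48 .
\end{equation}

Write $\gamma_0,\gamma_1,\dots$ for the nodes of $\gamma$. The existence of a crowded node implies $L(k+1)\delta>\eta$, so $\eta k\ge K$ when $\delta$ is small. Split the crowded nodes, in their order along $\gamma$, into consecutive groups of $K$, and discard the remainder. There are at least $\eta k/(2K)$ groups. Call a group \emph{successful} if it contains a node $\gamma_i$ with $\varphi^l(\gamma_i)=\gamma_j$, for some $l\le L$ and some $j$ with $|j-i|\ge K$.

Follow the orbits of the nodes of one group for $L$ steps. Until a step lands on a starting node or a node seen before, they are independent walks with additional killing probability $1-s$ per step. Such a step occurs with probability at most $K^2L(L+1)\delta\le1/4$. Each of these walks makes the group successful with probability at least $s^L(\eta-2KL\delta)\ge s^L\eta/2$. So each group is successful with probability at least $1/2$.

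Suppose that $n$ groups are successful, and choose for each of them one interval with endpoints $i$ and $j$ as above. For groups that are at least three apart, the indices $i$ differ by more than $2K$, so the subintervals of length $K$ adjacent to them are disjoint. The union of the intervals therefore has length at least $Kn/3$. By taking alternate members of a minimal subcover, we find disjoint intervals of total length at least $Kn/6$. Replace each corresponding piece of $\gamma$ by its orbit, which has at most $L\le K/2$ steps. This saves at least $Kn/12$ steps. Since $\E n\ge\eta k/(4K)$, we obtain \eqref{saving}.

Now let $\gamma^0$ have law $m/\Phi$, where $m$ is optimal in \eqref{LP}. Let $\varphi_0,\dots,\varphi_{T-1}$ be independent copies of $\varphi$, and let $\gamma^{t+1}$ be a shortest path from $u$ to $v$ in $\gamma^t\cup\varphi_t$. The total decrease in length is at most $k$, so \eqref{saving} gives
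\[
\sum_{t<T}\prob(\gamma^t\text{ is not sparse})\le48/\eta\le T/2 .
\]
Fix $t$ such that $\gamma^t$ is sparse with probability at least $1/2$, and let $\pi$ be its law conditioned on being sparse.

A set $S'$ is contained in $\bigcup_t\varphi_t$ with probability at most $(2Ts)^{|S'|}P_{S'}=\eps^{|S'|}P_{S'}$, as one sees by choosing a map and an orientation for each edge. Hence
\[
\prob(S\subseteq\gamma^t)\le\sum_{S'\subseteq S}\Phi^{-1}\nu^{|S\setminus S'|}\eps^{|S'|}P_S=\Phi^{-1}(\nu+\eps)^{|S|}P_S .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:plant}]
Write $R=R(1)$, and put
\[
X=\sum_{\gamma'}\pi(\gamma')\frac{\one\{\gamma'\subseteq R\}}{\prob(\gamma'\subseteq R)},
\qquad\text{so that}\qquad
\prob(X>0)=\sum_\gamma\pi(\gamma)\,\E[1/X\mid\gamma\subseteq R].
\]
The sums run over the support of $\pi$. Fix a path $\gamma$ in the support, and condition on $\gamma\subseteq R$. An \emph{excursion} is a path whose two endpoints lie on $\gamma$ and which has no other node, and no edge, in common with $\gamma$. Every $\gamma'\in\Gamma$ splits into excursions and edges of $\gamma$. Let $\beta\in(0,1)$ and $L=\lceil2/\beta\rceil$. Write $X=X_1+X_2$, where $X_1$ collects the paths $\gamma'$ with at most $\beta k$ excursions.

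If $X_2>0$, then some path in $R$ has more than $\beta k/2$ excursions of length at most $L$, and these start at distinct nodes of $\gamma$. By \eqref{subgraph}, a given excursion $\omega$ is present with conditional probability at most $D^3w(\omega)$. So a node that is not crowded starts an excursion of length at most $L$ in $R$ with probability at most $D^3(\nu')^L\eta$. The expected number of nodes that start such an excursion is at most
\[
\eta k+2kD^3(\nu')^L\eta\le\beta k/8,
\]
provided that $\eta$ is small. Hence $X_2=0$ with conditional probability at least $3/4$.

If $\gamma'$ has at most $\beta k$ excursions, then $\mathrm{br}(\gamma\cup\gamma')\le2\beta k$. Moreover, the edge set $\gamma\cap\gamma'$ is a union of at most $\beta k+1$ subpaths of $\gamma$. It is determined by the endpoints of its components, so the number of possible intersections is at most
\[
\sum_{i\le2\beta k+2}\binom{k+1}i\le\beta^{-2\beta k-2}(1+\beta)^{k+1}.
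\]
Using \eqref{subgraph}, and grouping the paths $\gamma'$ according to $\gamma\cap\gamma'$, we get
\[
\E[X_1\mid\gamma\subseteq R]\le D^{2+2\beta k}\sum_{\gamma'}\frac{\pi(\gamma')}{w(\gamma\cap\gamma')}
\le A\,(D/\beta)^{2+2\beta k}(1+\beta)^{k+1},
\]
where the sum is over the paths counted by $X_1$. For small $\beta$, the right side is at most $CAe^{\eps k}$. Thus $X\le4CAe^{\eps k}$ with conditional probability at least $1/2$, and the claim follows with $c=1/(8C)$.
\end{proof}

\section{Growth of neighborhoods in an expander}\label{sec:growth}

In this section we assume (C1) and (C2). By \eqref{lowerR}, two uniform nodes are within distance $k_N$ with probability at least $N^{-\eta}$, for arbitrarily small $\eta$, once we know that $k_N=O(\log N)$. We have to raise this to nearly $\zeta^2$ at the cost of $O(\eta\log N)$ steps.

We use two results of Talagrand \cite{Tal}. For an event $\mathcal A$ in a product probability space, let
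\[
d_T(x,\mathcal A)=\sup_{\beta\ge0,\,\|\beta\|_2\le1}\ \inf_{y\in\mathcal A}\sum_{i:\,x_i\ne y_i}\beta_i .
\]
Then $\prob(\mathcal A)\,\prob(d_T(\cdot,\mathcal A)\ge t)\le e^{-t^2/4}$. As a consequence, a convex function of independent $[0,M]$-valued variables that is $1$-Lipschitz for the Euclidean norm exceeds its median by $t$ with probability at most $2e^{-t^2/(4M^2)}$.

\subsection{Proof of Theorem \ref{thm:typ}}

The first ingredient shows that an average of size $N^{-\eta}$ is not due to rare graphs.

\begin{lemma}\label{lem:quench}
Fix a mark $\xi$ and $\eta>0$, and let $k=O(\log N)$. Let $F$ be the proportion of ordered pairs of nodes at distance at most $k$ in $R(1)$. If $\E F\ge N^{-\eta}$, then $F>N^{-10\eta}$ \whp.
\end{lemma}

The second shows that every large ball keeps growing until it fills the giant component.

\begin{prop}\label{prop:grow}
Fix a mark $\xi$, numbers $s,\eps\in(0,1)$, and $1<\nu_1<\nu'\wedge\rho^{-2}$. Write $B$ and $B^+$ for balls in $R(1)$ and $R(1+s)$. There are $c,C>0$ and an event $\mathcal E_N$, which holds \whp, such that for large $N$, all $u$ and $k$, and all $2\le n\le N$,
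\[
\prob\Big(\mathcal E_N,\ |B(u,k)|\ge n,\ \big|B^+\big(u,k+\log_{\nu_1}(N/n)+C\big)\big|<(\zeta'-\eps)N\Big)\le Ce^{-cn}+N^{-2}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:typ}]
Taking $S=\gamma$ in \eqref{LP} gives $\Phi_k(u,v)\le\sum_{\ell\le k}\nu^\ell P^\ell_{uv}$. This implies the lower bound in \eqref{kbounds}.

For the upper bound, fix $1<\nu_1<\nu\wedge\rho^{-2}$, and use Lemma \ref{lem:reduce} to find a mark with $\nu'>\nu_1$. By Lemma \ref{lem:local}, $\prob(|B(A_1,n)|\ge n)\ge\zeta'-o(1)$ for fixed $n$. Proposition \ref{prop:grow}, with $\eps=\zeta'/2$ and a large constant $n$, shows that $\prob(H_N\le\log_{\nu_1}N+C')$ is bounded away from zero for some $C'$. By the upper bound in Theorem \ref{thm:LP}, $k_N\le\log_{\nu_1}N+C'$. This proves \eqref{kbounds}. The same upper bound gives
\begin{equation}\label{lowH}
\prob(H_N<k_N)\le1/\log N .
\end{equation}

Let $\mathcal L$ be the set of nodes whose component in $G_N$ has at least $\sqrt N$ nodes. By Lemma \ref{lem:local}, $|\mathcal L|\le(\zeta+o(1))N$ \whp. Hence
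\begin{equation}\label{conn}
\prob(H_N<\infty)\le\zeta^2+o(1).
\end{equation}

Keep $\nu_1$ fixed. Let $\eta\in(0,1/20)$, let $\eps$ be sufficiently small, and take $\xi$ and $s$ from Lemma \ref{lem:reduce}. By \eqref{kN}, \eqref{kbounds} and \eqref{lowerR}, Lemma \ref{lem:quench} applies with $k=k_N$. Put $n=N^{1-10\eta}/4$ and $r=\lceil11\eta\log_{\nu_1}N\rceil$. Then \whp\ there is a set $\mathcal U$ of at least $2n$ nodes $u$ with $|B(u,k_N)|\ge2n$.

By Proposition \ref{prop:grow} and a union bound over $u$, \whp\ every $u\in\mathcal U$ has at least $(\zeta-2\eps)N$ nodes within distance $k_N+r$ in $R(1+s)$. Each of these balls lies in $\mathcal L$, and so misses at most $3\eps N$ nodes of $\mathcal L$. Therefore all but $6\eps N$ nodes of $\mathcal L$ belong to at least half of the balls. This gives at least $(\zeta-8\eps)N$ nodes whose own ball of radius $k_N+r$ in $R(1+s)$ contains at least $n$ nodes.

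Apply Proposition \ref{prop:grow} again, to the mark $\xi\sqrt{1+s}$ and with $s/(1+s)$ in place of $s$. Then \whp\ each of these nodes has at least $(\zeta-2\eps)N$ nodes within distance $k_N+2r$ in $R(1+2s)\subseteq G_N$. Thus
\[
\prob(H_N\le k_N+2r)\ge(\zeta-8\eps)(\zeta-2\eps)-o(1).
\]
Let $\eps\downarrow0$ and then $\eta\downarrow0$. Together with \eqref{kbounds}, \eqref{lowH} and \eqref{conn}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:quench}]
The coordinates $x_i=(\xi_i,(U_{ij})_{j>i})$ are independent, and $x_i,x_j$ determine the edge $ij$. Write $R_x$ for the graph defined by $x$. Let $\mathcal A=\{F\le N^{-10\eta}\}$. For $y\in\mathcal A$, every ball of radius $k/2$ in $R_y$ has at most $N^{1-5\eta}$ nodes, because its nodes are within distance $k$ of each other.

Suppose that $\prob(\mathcal A)$ is bounded away from zero along a subsequence. Then, outside an event of probability $O(e^{-(\log N)^2/5})$, we have $d_T(x,\mathcal A)<\log N$, and all degrees in $R_x$ are at most $(\log N)^2$. Fix such an $x$.

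For each ordered pair at distance at most $k$ in $R_x$, choose a shortest path. Let $N^2\beta_i$ be the number of chosen paths that contain the node $i$, so that $\sum_i\beta_i\le k+1$. Call $i$ \emph{heavy} if $\beta_i>N^{-3\eta}$, and \emph{light} otherwise. The set $\mathcal H$ of heavy nodes and their neighbors in $R_x$ has size at most $N^{3\eta+o(1)}$. Since $\sum_{i\text{ light}}\beta_i^2\le(k+1)N^{-3\eta}$, there is a $y\in\mathcal A$ with
\[
\sum_{i\text{ light}:\ x_i\ne y_i}\beta_i\le N^{-3\eta/2+o(1)}.
\]
This bounds the proportion of pairs whose path contains a light node $i$ with $x_i\ne y_i$.

Consider any other chosen path. If it has no heavy node, then it is present in $R_y$. Such pairs form a proportion of at most $N^{-10\eta}$. Otherwise, starting from one of its ends, the path meets its first heavy node within $k/2$ steps. That end is then within distance $k/2$ of $\mathcal H$ in $R_y$. Such pairs form a proportion of at most $2|\mathcal H|N^{-5\eta}$.

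Altogether $F(x)\le N^{-3\eta/2+o(1)}$, which contradicts $\E F\ge N^{-\eta}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:grow}}

The ball may be dense in its part of the geometry. We first leave that part along a few extra edges, and then grow slowly enough to remain dilute.

Choose $\nu_0\in(\nu_1,\nu')$ and $\rho_1\in(\rho,1)$ with $\nu_0\rho_1<\sqrt{\nu_1}$. Let $N$ be so large that $\rho_N\le\rho_1$ and $M^2\delta\le1/2$. We write $|x|$ for the $\ell^1$ norm of a vector, and $\|x\|$ for its Euclidean norm.

\medskip\noindent{\bf Step 1: The exploration.}
Given the marks, a \emph{layer} of intensity $\theta$ contains each arc $(i,j)$, including $i=j$, independently with probability $\theta\xi_i\xi_jP_{ij}$. We use a bounded number of conditionally independent layers, of total intensity at most $s/2$. Given the marks and $R(1)$, the graph $R(1+s)$ stochastically dominates the union of $R(1)$ and these layers, with directions and loops ignored. So we may work in this union.

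Reveal $S=B(u,k)$, the marks in $S$, and the edges of $R(1)$ with an endpoint in $B(u,k-1)$. Suppose that $|S|\ge n$. Let $U$ denote the current set of nodes with revealed marks; these marks will all be nonzero. A \emph{front} is a set $T\subseteq U$, which we encode by the vector $x=(\xi_j\one\{j\in T\})_j$. Initially $T=U=S$.

A step uses either a fresh layer or $R(1)$, in which case we put $\theta=1$. A node $j$ is \emph{hit} if it receives an arc or edge from $T$. It is \emph{accepted} if it is hit and an independent coin shows heads, where the bias of the coin may depend on $j$ and on the past. We reveal only the accepted nodes and their marks. They form the next front $x'$. When we use $R(1)$, we accept only nodes outside $U$, and the edges of $R(1)$ between $T$ and $U^c$ will not have been used before.

Given the revealed marks, everything learned about a node $j\notin U$ concerns only its own mark, its own coins, and its connections from $U$. So the unrevealed marks are conditionally independent, and so are the coordinates of $x'$. Each node acts as a source at most once in each layer and once in $R(1)$. As a function of $\xi_j$, the likelihood of the information about $j\notin U$ therefore lies between $\exp(-4M^2(P\one_U)_j)$ and $1$.

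Given $\xi_j$, the node $j$ is hit with probability at least $1-e^{-y}\ge ye^{-y}$, where $y=\theta\xi_j(Px)_j\le M^2(P\one_U)_j$. Hence
\[
\E[\xi_j\one\{j\text{ is hit}\}\mid\text{past}]\ge\theta(Px)_j\cdot
\begin{cases}\nu'\exp(-5M^2(P\one_U)_j),&j\notin U,\\ M^{-2}e^{-M^2},&j\in U\text{ (in a fresh layer)}.\end{cases}
\]
Define $g>0$ by $\nu'e^{-5M^2g}=\nu_0$. Call $j$ \emph{free} if $j\notin U$ and $(P\one_U)_j\le g$. At most $(1+1/g)|U|$ nodes are not free. By adjusting the coins, we can prescribe $m=\E[x'\mid\text{past}]$ as follows.
\begin{itemize}
\item In a layer, $m=pPx$ with $p=\theta M^{-2}e^{-5M^2}\le1/4$. We may also set some coordinates to zero.
\item In $R(1)$, $m_j=\nu_0(Px)_j\one\{j\text{ is free}\}$.
\end{itemize}
In both cases $|m|\le\nu_0|x|$, and
\[
\E\big[\|P(x'-m)\|^2\mid\text{past}\big]\le\sum_jMm_j\sum_iP_{ij}^2\le\delta M\nu_0|x|.
\]
Fix a tolerance $\iota>0$. By the inequalities of Bernstein and Talagrand, for large $N$ a step satisfies
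\begin{equation}\label{step}
\big||x'|-|m|\big|\le\iota|x|,\qquad\|P(x'-m)\|\le\iota\sqrt{|x|},
\end{equation}
except with conditional probability $4e^{-c(\iota)|x|}$. Below, $|x|$ is always at least a constant times $n$, and it grows geometrically in all but a bounded number of steps. So \eqref{step} holds throughout, except with probability $Ce^{-cn}$, and we assume that it does.

\medskip\noindent{\bf Step 2: Mixing.}
Start from any front $x_0$, and make $r$ steps with $m=pPx$ in layers of equal intensity. If $\iota$ is small in terms of $p$ and $r$, then $|x_{i+1}|\le|x_i|/2$ and $|x_r|\ge p^r|x_0|/2$. Also $\|Px_r-p^rP^{r+1}x_0\|\le r\iota\sqrt{|x_0|}$. Project onto the complement of the constants, and use $\|x_0\|^2\le M|x_0|$. For small $\iota$ this gives
\begin{equation}\label{mix}
\Big\|Px_r-\frac{|x_r|}N\one\Big\|\le2(p\rho_1)^r\sqrt{M|x_0|}\le4\sqrt M\rho_1^r\frac{|x_r|}{\sqrt{|x_0|}}.
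\end{equation}

\medskip\noindent{\bf Step 3: Leaving the ball.}
Choose $z>0$ with $\nu_0(1-z\sqrt{1+1/g})>\nu_1$, and put
\[
K_0=\frac{2M\nu_1}{\nu_1-1},\qquad z_0=\min\Big\{\frac z{3\sqrt{K_0}},\frac1{4\sqrt M}\Big\}.
\]
Choose $r$ and $c_1>0$ such that $4\sqrt M\rho_1^r+\sqrt{c_1}\le z_0$. Let $x_0$ encode $S$, and let $A=|x_0|$, so that $|S|\le MA$. If $A\ge c_1N$, go to Step 5.

Otherwise use $r+1$ layers, each of intensity $s/(6(r+1))$. After $r$ mixing steps, \eqref{mix} gives $\|Px_r\|\sqrt A\le z_0|x_r|$. By Cauchy--Schwarz, the mass of $Px_r$ on $S$ is at most $|x_r|/4$. Make one more step, with $m_j=p(Px_r)_j\one\{j\notin S\}$. For small $\iota$, the new front $x$ satisfies
\[
|x|\ge p|x_r|/2\ge p^{r+1}A/4,\qquad\|Px\|\sqrt A\le3z_0|x|,\qquad|U|\le2MA .
\]
It is disjoint from $S$, so its edges to $U^c$ in $R(1)$ are unused. Put $K=K_0A/|x|$. Then $K_0\le K\le4K_0p^{-r-1}$, and
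\begin{equation}\label{inv}
|U|\le K|x|,\qquad\sqrt K\,\|Px\|\le z\sqrt{|x|}.
\end{equation}

\medskip\noindent{\bf Step 4: Dilute growth.}
We now make steps in $R(1)$, keeping $K$ fixed. Suppose that \eqref{inv} holds. By Cauchy--Schwarz, the mass of $Px$ on the nodes that are not free is at most $z\sqrt{1+1/g}\,|x|$. For small $\iota$, \eqref{step} therefore gives
\[
|x'|\ge\nu_1|x|.
\]
The new revealed set has at most $K|x|+M|x'|\le K|x'|$ nodes. Since $0\le m\le\nu_0Px$,
\[
\|Px'\|\le\nu_0\|P^2x\|+\iota\sqrt{|x|}\le\nu_0\rho_1\|Px\|+\nu_0|x|/\sqrt N+\iota\sqrt{|x|}.
\]
Consequently,
\[
\frac{\sqrt K\,\|Px'\|}{\sqrt{|x'|}}\le\frac{\nu_0\rho_1}{\sqrt{\nu_1}}\,z+\sqrt K\big(\nu_0\sqrt{|x|/N}+\iota\big)\le z,
\]
provided that $|x|\le c_2N$ and that the constants $c_2,\iota$ are small. So \eqref{inv} persists. After at most $\log_{\nu_1}(N/n)+C$ steps we have $|x|\ge c_2N$.

\medskip\noindent{\bf Step 5: Filling the giant component.}
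The front now has mass at least $c_3N$, where $c_3=c_1\wedge c_2$. Make $r'$ mixing steps in layers of intensity $s/(6r')$, with a new tolerance, and call the resulting front $x$. Then $|x|\ge c_4N$ for some $c_4>0$. Call $j$ \emph{exceptional} if $(Px)_j<|x|/(2N)$. By \eqref{mix}, there are at most $64M\rho_1^{2r'}N/c_3$ exceptional nodes. We choose $r'$ so that this is at most $\eps N/8$.

Reveal all marks and all of $R(1)$, and use a last layer of intensity $s/6$. Each non-exceptional node with a nonzero mark is hit, independently, with probability at least some $c_5>0$. Choose an integer $J\ge2$ with $(1-c_5)^{J/2}\le\eps/8$. Let $\mathcal E_N$ be the event that all degrees in $R(1)$ are at most $(\log N)^2$, and that at least $(\zeta'-\eps/4)N$ nodes lie in components of $R(1)$ of size at least $J$. It holds \whp, by Lemma \ref{lem:local} and a Chernoff bound. Assume that it holds.

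In each such component, choose a maximal set of centers at mutual distance more than $2J$, and assign every node to a nearest center. Each resulting cell has at least $J$ and at most $N^{o(1)}$ nodes. These nodes have nonzero marks, and are within distance $4J$ of each other.

The cells in which more than half of the nodes are exceptional cover at most $\eps N/4$ nodes. Every other cell, independently, fails to be hit with probability at most $\eps/8$. By Hoeffding's inequality, those that fail cover at most $\eps N/4$ nodes, except with probability $N^{-2}$. So at least $(\zeta'-\eps)N$ nodes are within distance $4J+1$ of the front. \qed

\section{Proof of Theorems \ref{thm:law} and \ref{thm:sharp}}\label{sec:law}

\subsection{The limit law}

The threshold $\nu_*(\rho)$ enters through the following estimate, which is proved in Appendix \ref{app:heat}.

\begin{lemma}\label{lem:heat}
Assume (C1), (C2) and $\nu<\nu_*(\rho)$. For every sufficiently small $\alpha>0$, there are $\theta<\nu^{-\alpha}$, $\vartheta<1$ and $C$ such that, for large $N$, all nodes $x$ and all $m\ge1$,
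\[
\sum_y|P^m_{xy}-1/N|^{1+\alpha}\le C\big(\delta^\alpha\theta^m+N^{-\alpha}\vartheta^m\big).
\]
\end{lemma}

Fix such an $\alpha<1$ with $\E\Lambda^{2+\alpha}<\infty$. By H\"older's inequality,
\begin{equation}\label{tv}
\max_x\sum_y|P^m_{xy}-1/N|\to0\qquad\text{when }m\ge\log_\nu N-O(1).
\end{equation}
Fix $t$, and put $k=\sigma_N+t$ and $\lambda=\kappa\nu^k/N=\kappa\nu^{a_N+t}$. Constants may depend on $t$. We use a parameter $r$, and let first $N\to\infty$ and then $r\to\infty$.

\medskip\noindent{\bf Step 1: Reduction to an identity.}
Let $X$ be the number of paths in $G_N$ from $A_1$ to $A_2$ with between $1$ and $k$ edges. Define
\[
Y=(\mu\nu^r)^{-2}\sum_{\gamma^-,\gamma^+}\Lambda_{\gamma^-_r}\Lambda_{\gamma^+_r},
\]
where the sum is over node-disjoint $r$-step paths $\gamma^-$ from $A_1$ and $\gamma^+$ from $A_2$ in $G_N$. We shall show that, uniformly over measurable $f$ with $|f|\le1$,
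\begin{equation}\label{stein}
\E[Xf(X,Y)]=\lambda\,\E[Yf(X+1,Y)]+O(\nu^{-\alpha r/2})+o(1).
\end{equation}

To see that this suffices, take $f(0,y)=0$ and $f(n,y)=\int_0^1z^{n-1}e^{-\lambda yz}\,dz$ for $n\ge1$. Partial integration gives
\[
\lambda yf(n+1,y)-nf(n,y)=\one\{n=0\}-e^{-\lambda y}.
\]
So $\prob(X=0)=\E e^{-\lambda Y}$, up to the errors in \eqref{stein}.

By Lemma \ref{lem:local}, $Y$ converges in law to the product of two independent copies of $\E[Z_{r+1}\mid\mathcal F_r]/(\mu\nu^r)$. Here $\mathcal F_r$ is generated by the first $r$ generations of the BP and their capacities. The offspring laws have a moment of order $1+\alpha$. So, by the Kesten--Stigum theorem, $Z_r/(\mu\nu^{r-1})\to\W$ in $L^1$, and $\prob(\W>0)=\zeta$. Each factor therefore equals $\E[\W\mid\mathcal F_r]$, which tends to $\W$. We conclude that
\[
\prob(H_N>k)=\E e^{-\lambda\W_1\W_2}+o(1).
\]
Since $\prob(H_N<\infty)\to\zeta^2$ by Theorem \ref{thm:typ}, this is the assertion of Theorem \ref{thm:law}.

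\medskip\noindent{\bf Step 2: Two planted graphs.}
For a path $\gamma=(\gamma_0,\dots,\gamma_\ell)$, define a law $\Q_\gamma$ as follows. Put $A_1=\gamma_0$ and $A_2=\gamma_\ell$. The capacities are independent. Their laws are biased by $\Lambda$ at the two ends of $\gamma$, biased by $\Lambda^2$ at its other nodes, and unchanged elsewhere. The edges of $\gamma$ are present, and all other edges follow {\bf A1} and {\bf A2}.

Write $x_{ij}=\Lambda_i\Lambda_jP_{ij}/\mu$. Then $\E\prod_{e\in\gamma}x_e=\mu\nu^{\ell-1}P_\gamma$. Since $0\le x-h(x)\le x^{1+\alpha}$,
\[
0\le\prod_{e\in\gamma}x_e-\prod_{e\in\gamma}h(x_e)\le\Big(\sum_{e\in\gamma}x_e^\alpha\Big)\prod_{e\in\gamma}x_e ,
\]
and the right side has mean $O(\ell\delta^\alpha)\,\mu\nu^{\ell-1}P_\gamma$. Let $\mathbf E_\ell$ denote the average over $\ell$-step walks $\gamma$ from a uniform node. We may discard the walks that are not paths, since these have probability $O(k^2\delta)=o(1)$. Summing over $\gamma$ and using (C3), we find
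\begin{equation}\label{palm1}
\E[Xf(X,Y)]=\sum_{\ell=1}^k\frac{\mu\nu^{\ell-1}}N\,\mathbf E_\ell\,\Q_\gamma[f(X,Y)]+o(1).
\end{equation}
The coefficients sum to $\lambda+o(1)$, and those with $\ell<k-r/2$ sum to $O(\nu^{-r/2})$. From now on, let $k-r/2\le\ell\le k$.

Let $\gamma^-$ consist of the first $r$ steps of $\gamma$, and $\gamma^+$ of the last $r$ steps in reverse order. Let $\mathcal M=\{\gamma_i:r<i<\ell-r\}$ be the middle of $\gamma$. Define $\Q'_\gamma$ like $\Q_\gamma$, except that the capacities in $\mathcal M$ are unbiased and that only the edges of $\gamma^-$ and $\gamma^+$ are forced to be present. This law depends on $\gamma$ only through $(\gamma^-,\gamma^+)$.

Apply the computation leading to \eqref{palm1} to the sum that defines $Y$. It shows that $\E[Yf(X+1,Y)]$ is, up to $o(1)$, the average of $\Q'[f(X+1,Y)]$ over two independent $r$-step walks from uniform nodes. By \eqref{tv} and the symmetry of $P$, the law of $(\gamma^-,\gamma^+)$ under $\mathbf E_\ell$ is within total variation distance $o(1)$ of the law of these walks. Hence
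\begin{equation}\label{palm2}
\E[Yf(X+1,Y)]=\mathbf E_\ell\,\Q'_\gamma[f(X+1,Y)]+o(1).
\end{equation}

\medskip\noindent{\bf Step 3: Excursions from the planted path.}
This step applies to both planted laws. Excursions from $\gamma$ are defined as in the proof of Proposition \ref{prop:plant}. Given $\gamma$ and its capacities, the expected number of $m$-step excursions between $\gamma_i$ and $\gamma_j$, where $i<j$, is at most
\[
\Lambda_{\gamma_i}\Lambda_{\gamma_j}\,\mu^{-1}\nu^{m-1}P^m_{\gamma_i\gamma_j}.
\]
The probability that there is one is at most the $\alpha$-th power of this quantity. The biased capacities have finite moments of order $\alpha$. Since $P$ contracts the $\ell^{1+\alpha}$ norm, H\"older's inequality and Lemma \ref{lem:heat} give, with $n=j-i$,
\[
\mathbf E_\ell\big[(P^m_{\gamma_i\gamma_j})^\alpha\big]\le\max_x\sum_yP^n_{xy}(P^m_{xy})^\alpha\le C\big(\delta^\alpha\theta^{m\wedge n}+N^{-\alpha}\big).
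\]
Recall that $\nu^\alpha\theta<1$. For $m_0\le j-i+3r$, the averaged probability of an excursion of length at most $m_0$ between $\gamma_i$ and $\gamma_j$ is therefore at most
\begin{equation}\label{exc}
C_r\delta^\alpha+C\nu^{-\alpha(k-m_0)},
\end{equation}
where $C$ does not depend on $r$.

Call the excursion \emph{global} if $i\le r$ and $j\ge\ell-r$. Consider the following three kinds of excursions:
\begin{enumerate}
\item[(a)] those of length at most $r$;
\item[(b)] global ones of length less than $k-r$;
\item[(c)] non-global ones of length at most $j-i+r/2$.
\end{enumerate}
We sum \eqref{exc} over $i<j$. The first term contributes $O(k^2\delta^\alpha)=o(1)$. The second contributes $o(1)$ for (a), and $O(r^2\nu^{-\alpha r})$ for (b). For (c) it contributes at most
\[
C\nu^{\alpha r/2}\sum_{i>r\text{ or }\ell-j>r}\nu^{-\alpha(i+\ell-j)}=O(\nu^{-\alpha r/2}).
\]
So none of these excursions occurs, except with averaged probability $O(\nu^{-\alpha r/2})+o(1)$. In addition, under $\Q'_\gamma$ the edge $\gamma_r\gamma_{r+1}$ has probability $O(\delta^\alpha)$, so $\gamma$ itself is \whp\ absent.

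\medskip\noindent{\bf Step 4: Comparing the planted graphs.}
Suppose that there is no excursion of the kinds (a)--(c). Let $\gamma'\ne\gamma$ be a path in the graph from $\gamma_0$ to $\gamma_\ell$ with at most $k$ edges. It contains an excursion. If none of its excursions were global, then each would exceed the distance between its endpoints along $\gamma$ by more than $r/2$, and $|\gamma'|>\ell+r/2\ge k$.

So $\gamma'$ contains a global excursion, which has length at least $k-r$. At most $r$ edges remain, so there is no other excursion. It follows that $\gamma'$ avoids $\mathcal M$. By the absence of (a), the $r$-step paths from $\gamma_0$ and $\gamma_\ell$ also avoid $\mathcal M$.

Couple $\Q_\gamma$ and $\Q'_\gamma$ so that the capacities and the induced graphs outside $\mathcal M$ agree. Off the exceptional events of Step 3, the two graphs have the same value of $Y$. The paths counted by $X$ are also the same, except that the first graph contains $\gamma$ and the second does not. Thus \eqref{palm1} and \eqref{palm2} imply \eqref{stein}. This proves Theorem \ref{thm:law}. \qed

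\subsection{Failure above the threshold}

By Friedman's theorem \cite{Fr}, there are $(b+1)$-regular graphs on $n$ vertices, for even $n\to\infty$, whose nontrivial adjacency eigenvalues have absolute value at most $2\sqrt b+o(1)$. Replace each vertex of such a base graph by $J=\lceil e^{\sqrt{\log n}}\rceil$ nodes, so that $N=nJ$. Put $P_{ij}=1/(J(b+1))$ when the vertices of $i$ and $j$ are adjacent, and $P_{ij}=0$ otherwise. The nonzero eigenvalues of $P$ are those of the walk on the base graph. So the required conditions on $P$ hold.

Let $v=(b-1)/(b+1)$ and $\nu>b^v$. Choose $y$ with $v/\log\nu<y<1/\log b$. Put $m=\lceil y\log N\rceil$ and $k=\lfloor(1+\eta)\log_\nu N\rfloor$. The vertices of $A_1$ and $A_2$ are within distance $m$ in the base graph with probability at most $3Jb^m/N=o(1)$.

The displacement of the walk in the base graph is at most that of its lift to the $(b+1)$-regular tree. Away from the root, the latter changes by independent steps $\pm1$ of mean $v$. Decompose at the last visit to the root, and apply Hoeffding's inequality. At any given time $\ell\le k$, the displacement then exceeds $m$ with probability at most
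\[
k\exp\{-(m-vk)^2/(2k)\}\le N^{-c},
\]
with the same $c>0$ for all small $\eta$. Since $\Phi_k\le\sum_{\ell\le k}\nu^\ell P^\ell$ entrywise, Theorem \ref{thm:LP} gives $\prob(H_N\le k)\le o(1)+O(N^{\eta-c})$. Taking $\eta<c$ proves Theorem \ref{thm:sharp}. \qed

\appendix

\section{Appendix: The local limit}

\begin{lemma}\label{lem:local}
Assume (C1), and fix $r$. The balls of radius $r$ around $A_1$ and $A_2$, with their capacities, converge in law to the first $r$ generations of two independent copies of the BP of Section \ref{sec:results}. For fixed $K$, the proportion of nodes in components of size at least $K$ converges in probability to $\prob(\sum_tZ_t\ge K)$.
\end{lemma}

\begin{proof}
Explore the balls breadth first. Suppose that at most $K$ nodes have been found, all of capacity at most $K$, and that the next node $x$ has capacity $z$. The remaining capacities are independent. Before normalization, their laws have been multiplied by a likelihood that lies in $[1-K^2\delta y/\mu,1]$ at capacity $y$.

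So, independently, each remaining node $j$ is a neighbor of $x$ with capacity in $dy$ with probability $(1+o(1))\,zyP_{xj}\prob(\Lambda\in dy)/\mu$. This holds uniformly in $j$ and in bounded $y$, and as an upper bound uniformly in all $y$. The total probability for each $j$ is $O(\delta)$, and the $P_{xj}$ sum to $1-O(\delta)$ over the remaining nodes. The capacities of the new neighbors therefore converge to a Poisson process of intensity $zy\,\prob(\Lambda\in dy)/\mu$.

An additional edge between found nodes has probability $O(\delta)$. Letting $K\to\infty$ proves the first claim. The second follows from the first by Chebyshev's inequality.
\end{proof}

\section{Appendix: Proof of Lemma \ref{lem:heat}}\label{app:heat}

Choose $\rho<\rho_1<\rho_2<1$ with $\nu<\nu_*(\rho_2)$, and let $N$ be so large that $\rho_N\le\rho_1$. Put $K=1/(\rho_2-\rho_1)$, $t_0=\operatorname{arcosh}(1/\rho_2)$, $q=1+\alpha$, $\beta=2/q-1\in(0,1)$, and
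\[
\chi=1-\cosh(\beta t_0)/\cosh t_0 .
\]
As $\alpha\downarrow0$, we have $q\chi/\alpha\to2t_0\tanh t_0=\log\nu_*(\rho_2)$. So $q\chi>\alpha\log\nu$ for small $\alpha$.

We claim that every $f\ge0$ supported on at most $N/K$ nodes satisfies
\begin{equation}\label{dirichlet}
\langle Pf,f^\alpha\rangle\le(1-\chi)\|f\|_q^q .
\end{equation}
Normalize $\|f\|_q=1$. Put $\phi=f^{q/2}$, and $t_{xy}=\log(\phi_x/\phi_y)$ for $x,y$ in the support. With sums over the support,
\[
\sum P_{xy}\phi_x\phi_y\le\rho_1+1/K=\rho_2,\qquad\sum P_{xy}\phi_x\phi_y\cosh t_{xy}\le1,
\]
and, by symmetry, $\langle Pf,f^\alpha\rangle=\sum P_{xy}\phi_x\phi_y\cosh(\beta t_{xy})$.

Now $\cosh(\beta t)$ is a concave function of $\cosh t$, because $\sinh(\beta t)/\sinh t$ decreases for $t>0$. Its tangent at $t_0$ gives $\cosh(\beta t)\le c_0+c_1\cosh t$, where
\[
c_1=\beta\sinh(\beta t_0)/\sinh t_0\ge0,\qquad c_0=\cosh(\beta t_0)-c_1\cosh t_0\ge0 .
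\]
Hence $\langle Pf,f^\alpha\rangle\le c_0\rho_2+c_1=1-\chi$, which is \eqref{dirichlet}.

Let $p_0$ be row $x$ of $P$, so that $\|p_0\|_q^q\le\delta^\alpha$. Put $p_t=e^{t(P-I)}p_0$ and $f_t=(p_t-K/N)_+$. Then $f_t$ is supported on at most $N/K$ nodes, and by \eqref{dirichlet},
\[
\frac d{dt}\|f_t\|_q^q\le q\langle Pf_t-f_t,f_t^\alpha\rangle\le-q\chi\|f_t\|_q^q .
\]
So $\|f_t\|_q\le\delta^{\alpha/q}e^{-\chi t}$.

Write $m=1+n+n'$ with integers $n,n'\ge0$. Since $p_n\ge e^{-n}n^nP^np_0/n!$, Stirling's formula gives $P^np_0\le3\sqrt m\,(f_n+K/N)$. Thus $P^np_0=g_1+g_2$, with $0\le g_1\le3\sqrt m\,f_n$ and $0\le g_2\le3\sqrt m\,K/N$.

Subtract from $g_1$ and $g_2$ their averages, and apply $P^{n'}$. For the first part we use that $P$ contracts $\ell^q$. For the second we use the spectral gap and $\|\cdot\|_q\le N^{1/q-1/2}\|\cdot\|_2$. This yields
\[
\|P^m_{x\,\cdot}-1/N\|_q\le6\sqrt m\,\delta^{\alpha/q}e^{-\chi n}+3K\sqrt m\,\rho_1^{n'}N^{-\alpha/q}.
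\]
Take $n=\lfloor(1-\eps)(m-1)\rfloor$, where $\eps>0$ satisfies $(1-\eps)q\chi>\alpha\log\nu$. Raising to the power $q$, and absorbing $\sqrt m$ in the exponentials, proves the lemma. \qed

\end{document}
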